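# Regularity of the Primitive Equations in Basins of Vanishing Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the viscous 3-d primitive equations in a smooth basin whose depth tends to zero linearly at the coast, with a stress-free surface and Navier's friction law on the bottom. It is shown that every finite energy weak solution has a Hölder continuous gradient wherever the depth is positive. For suitable weak solutions, which exist for all $L^2$-data, the singular set on the coast has vanishing one-dimensional parabolic Hausdorff measure. Neither the data nor the slope are assumed to be small. In particular, in a circular lake the equations are globally well-posed for an open set of arbitrarily large data. The proofs rely on a local $L^\infty$-estimate which avoids differentiating the equation, and on a decay estimate for the hydrostatic Stokes equations in a wedge.

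## 1. Introduction

The primitive equations describe large scale flows in oceans and lakes. Their mathematical study goes back to Lions, Temam and Wang [21]. Cao and Titi [6] proved that, in contrast to what is known for the Navier–Stokes equations, strong solutions exist globally in three dimensions for all $H^1$-data; see also Kobelkov [11] and Kukavica and Ziane [12].

Much subsequent work has enlarged the class of initial data. Hieber and Kashiwabara [10] developed an $L^p$-theory, Li and Titi [17] treated certain discontinuous data, and Giga, Gries, Hieber, Hussein and Kashiwabara [8] reached spaces of bounded functions. Recently, Li, Liu, Titi and Wang proved uniqueness of Leray–Hopf solutions in two dimensions [15] and non-uniqueness in three dimensions for $L^p$-data with $p<4$ [16]; see also Liao and Tan [18]. These results concern the initial time only, since in a flat layer Leray–Hopf solutions are smooth for $t>0$.

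The theory just described assumes that *the depth is bounded from below*. Variable bottoms are allowed in [9, 12, 24], but the basin has to end in vertical walls. For basins with a beach, weak solutions were constructed by Besson and Laydi [2] in the stationary case and by Azérad and Guillén [1]. We are not aware of a regularity result for large three-dimensional flows in this geometry.

The restriction is not merely technical. The argument of Cao and Titi uses that the pressure is two-dimensional, so that the energy controls it at the critical level. Near a beach the basin looks like a wedge. The wedge is invariant under the Navier–Stokes scaling, and the energy controls vertical averages only in $L^2(h\,dx)$, where $h$ is the depth. At the coast the problem is therefore supercritical to the same degree as the 3-d Navier–Stokes equations.

In this article we develop a regularity theory for such basins, with Navier's condition on the bottom as in [3]. We show that

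* no weak solution has a singularity away from the coast, whatever happens at the coast;
* the conclusion of the theorem of Caffarelli, Kohn and Nirenberg [5] holds on the coast;
* in a circular lake, rotationally symmetric flows of any size, and their small perturbations, are globally regular and unique.

Two difficulties arise. First, a singularity at the coast would be felt everywhere through the pressure, so that regularity offshore cannot be obtained by comparison with a strong solution. We prove a local $L^\infty$-bound directly for weak solutions, and then absorb the vertical transport into a bounded skew-symmetric part of the diffusion matrix. Secondly, at the coast the viscous term contributes to the pressure at leading order. We control this coupling for every slope by treating the alongshore velocity, the mean cross-shore velocity and its fluctuation separately.

We do not prove that coastal singularities are absent for general data, and the no-slip condition on the bottom is not covered.

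Section 2 fixes the notation and Section 3 contains the main results. Section 4 deals with the pressure and with existence. The estimates away from the coast are proved in Section 5, the linear estimates in a wedge in Section 6, and the nonlinear decay estimates in Section 7. The proofs are completed in Section 8.

## 2. Preliminaries

Let $G\subset\mathbb R^2$ be a bounded smooth domain, possibly with islands, and let $h\in C^\infty(\mathbb R^2)$ satisfy $G=\{h>0\}$ and $\nabla_Hh\neq0$ on $\partial G$. The basin
$$\Omega=\{(x,z): x\in G,\ -h(x)<z<0\}$$
is a Lipschitz domain with surface $\Gamma_u$, bottom $\Gamma_b$ and coast $\Gamma_c=\partial G\times\{0\}$. We consider
$$\partial_tv-\Delta v+(u\cdot\nabla)v+\nabla_H\pi=f,\qquad \partial_z\pi=0,\qquad \operatorname{div}_H(h\bar v)=0,\qquad v(0)=a. \tag{2.1}$$
Here $v$ is the horizontal velocity, $\bar v=h^{-1}\int_{-h}^0v\,dz$, and $u=u(v)=(v,w)$ with $w=\int_z^0\operatorname{div}_Hv\,dz'$. The force $f$ is bounded. The boundary conditions are
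$$\partial_zv=0\ \text{ on }\Gamma_u,\qquad \partial_nv+\kappa v=0\ \text{ on }\Gamma_b, \tag{2.2}$$
where $\kappa\ge0$ is a constant. Different horizontal and vertical viscosities reduce to this case by a dilation, which changes the slope.

We write $\tilde v=v-\bar v$ and $v_b(x)=v(x,-h(x))$. Functions of $x$ are regarded as functions on $\Omega$. The symbols $\|\cdot\|_q$ and $(\cdot,\cdot)$ refer to the spatial region under consideration, and in $L^pL^q$ the first exponent refers to time. Given $(x_0,t_0)$, we set
$$\Omega_r=\{(x,z)\in\Omega:|x-x_0|<r\},\qquad Q_r=\Omega_r\times(t_0-r^2,t_0+r^2),$$
and denote the mean over $\Omega_r$ by $[\,\cdot\,]_r$.

For horizontal vector fields $\zeta$ put
$$\mathcal L\zeta=\operatorname{div}_H\zeta+h^{-1}\nabla_Hh\cdot\partial_z(z\zeta),\qquad\text{so that}\qquad \overline{\mathcal L\zeta}=h^{-1}\operatorname{div}_H(h\bar\zeta).$$
Let $X=\{\zeta\in H^1(\Omega)^2:\mathcal L\zeta\in L^2\}$ and $V=\{v\in H^1(\Omega)^2:\overline{\mathcal Lv}=0\}$, and let $H$ be the closure of $V$ in $L^2$. Let $\mathcal D$ consist of the smooth fields on $\overline\Omega$ which vanish near $\Gamma_c$.

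We have $|\nabla_H\bar v|\le C\,\overline{|\nabla v|}$ and $|\tilde v|\le h\,\overline{|\partial_zv|}$. For $v\in V$ also $\bar v\cdot\nabla_Hh=-h\operatorname{div}_H\bar v$. Hence
$$|v\cdot\nabla_Hh|+|w|\le Ch\,\overline{|\nabla v|},\qquad v\in V, \tag{2.3}$$
and in particular $V\subset X$. Since $w_b=-v_b\cdot\nabla_Hh$, integration by parts gives
$$(u(v),\nabla\psi)=0,\qquad v\in V,\ \psi\in H^1(\Omega). \tag{2.4}$$
Likewise $\overline{u(b)\cdot\nabla v_i}=\overline{\mathcal L(v_ib)}$ for $b,v\in V$. By (2.3),
$$\big\|\overline{(u(b)\cdot\nabla)v}\big\|_{6/5}\le C\big(\|b\|_3\|\nabla v\|_2+\|v\|_3\|\nabla b\|_2\big), \tag{2.5}$$
where the norms may be taken over $\Omega$ or over any $\Omega_r$.

Set $\mathfrak a(v,\zeta)=(\nabla v,\nabla\zeta)+\kappa\int_{\Gamma_b}v\cdot\zeta$. A *weak solution* is a function $v\in C_w([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$ with $v(0)=a$ such that
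$$\tfrac{d}{dt}(v,\zeta)+\mathfrak a(v,\zeta)+((u\cdot\nabla)v,\zeta)=(\pi,\mathcal L\zeta)+(f,\zeta) \tag{2.6}$$
for all $\zeta\in V\cap L^\infty$, for which the pressure term is absent. Lemma 4.3 provides $\pi\in L^{4/3}_{loc}L^2$, unique up to a function of time, such that (2.6) holds for all $\zeta\in X\cap L^\infty$.

A weak solution is *suitable* if, for all smooth $\varphi=\varphi(x,t)\ge0$ and almost all $t$,
$$\begin{aligned}\tfrac12\int_\Omega|v(t)|^2\varphi+\int_0^t\mathfrak a(v,\varphi v)\le{}&\tfrac12\int_\Omega|a|^2\varphi(0)\\&+\int_0^t\!\!\int_\Omega\tfrac12|v|^2\partial_t\varphi+\big(\tfrac12|v|^2+\pi\big)v\cdot\nabla_H\varphi+f\cdot v\,\varphi .\end{aligned}\tag{2.7}$$
The case $\varphi=1$ is the *energy inequality*. A point $(x_0,t_0)\in\overline G\times(0,\infty)$ is *regular* if $|v|+h|\nabla v|$ is bounded on some $Q_r$. The remaining points form the relatively closed *singular set* $\Sigma$.

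We use three classical results, each with its estimate. In the first two, $y\in L^\infty L^2\cap L^2H^1$ is a scalar local solution of
$$\tfrac d{dt}(y,\zeta)+(A\nabla y,\nabla\zeta)+(b\cdot\nabla y,\zeta)=(g_0,\zeta)+(g_1,\nabla\zeta) \tag{2.8}$$
in three dimensions, where $\zeta$ need not vanish on the boundary. The coefficients $A$ and $b$ are bounded, and $A$ is uniformly positive but not necessarily symmetric.

* **(R1)** Let $g_1\in L^qL^q$ for some $q>5$, and let $g_0$ be a finite sum of functions in spaces $L^pL^q$ with $2/p+3/q<2$. Then $y$ is locally Hölder continuous [14, Ch. III, §§8, 10]. By flattening and even reflection, this holds up to a smooth boundary and up to the edge of a wedge.
* **(R2)** If the boundary is smooth, $A$ and $g_1$ are Hölder continuous and $g_0\in L^qL^q$ with $q>5$, then $\nabla y$ is locally Hölder continuous up to the boundary [19].
* **(R3)** Let $V_0\subset H_0\subset V_0^*$ be a Gelfand triple and let $\mathcal A$ be given by a bounded coercive form on $V_0$. Then $y'+\mathcal Ay=g$, $y(0)=0$, implies $\|y\|_{L^pV_0}\le C\|g\|_{L^pV_0^*}$ for $1<p<\infty$. The constant depends only on $p$ and the constants of the form. This is de Simon's theorem [7] in $V_0^*$.

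## 3. Main results

Our first result applies to all weak solutions, even without the energy inequality.

**Theorem 3.1.** *Let $v$ be a weak solution of (2.1), (2.2). Then $v$ and $\nabla v$ are locally Hölder continuous on $(\overline\Omega\setminus\Gamma_c)\times(0,\infty)$. In particular, $\Sigma\subset\partial G\times(0,\infty)$.*

The set $\partial G\times(0,\infty)$ has parabolic dimension three. The second result shows that $\Sigma$ is much smaller. Here $\mathcal P^1$ is the one-dimensional Hausdorff measure for the metric $|x-x'|+|t-t'|^{1/2}$.

**Theorem 3.2.** *For every $a\in H$ there exists a suitable weak solution. There is $\varepsilon_0>0$ such that, for every suitable weak solution, a point of $\partial G\times(0,\infty)$ is regular provided*
$$\limsup_{r\to0}\frac1r\int_{Q_r}|\nabla v|^2<\varepsilon_0 .$$
*Moreover, $\mathcal P^1(\Sigma)=0$.*

Let $Y$ be the space of all $a\in V\cap C^2(\overline\Omega)^2$ satisfying (2.2), with the $C^2$-norm.

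**Theorem 3.3.** *Let $a\in Y$, let $v$ be a suitable weak solution, and let $T^*(a)$ be the infimum of its singular times, with $\inf\emptyset=\infty$.*

*a) One has $T^*>0$, and $|v|+h|\nabla v|$ is bounded on $\Omega\times(0,T)$ for $T<T^*$. Every weak solution with the same data which satisfies the energy inequality agrees with $v$ on $[0,T^*)$.*

*b) If $h$ is radial and $a,f$ are equivariant under rotations about the vertical axis, then $T^*=\infty$.*

*c) If $f=0$, then $\{a\in Y:T^*(a)=\infty\}$ is open in $Y$.*

**Corollary 3.4.** *The singular times of a suitable weak solution form a set of vanishing $\frac12$-dimensional Hausdorff measure. This set is bounded if $f=0$.*

**Remarks 3.5.** a) The flows in Theorem 3.3 b) may have arbitrary swirl and overturning.

b) Let us indicate the strategy and the origin of its ingredients.

1. The $L^q$-estimate in Section 5 is a localized and truncated form of the estimates in [6, 11]. The harmonic part of the pressure is absorbed into the velocity, as in Wolf [25].
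2. The treatment of a solenoidal drift as a skew-symmetric diffusion matrix is taken from [22, 23]. It applies here because a vertical primitive of $\tilde v$ is a bounded potential of $u(\tilde v)$.
3. At the coast, the pressure equation is an axisymmetric elliptic equation in three dimensions. This analogy is familiar from the lake equations, for which related elliptic estimates are proved in [4].
4. The passage from linear to nonlinear decay follows the compactness method of Lin [20] and of Ladyzhenskaya and Seregin [13].

## 4. Properties of the pressure and existence of solutions

**Lemma 4.1.** *The space $\mathcal D$ is dense in $X$. Bounded elements of $X$ are limits of uniformly bounded sequences in $\mathcal D$.*

*Proof.* A field $\zeta\in H^1$ belongs to $X$ if and only if $h^{-1}\zeta\cdot\nabla_Hh\in L^2$. Near $\Gamma_c$, truncate the components of $\zeta$ parallel and orthogonal to $\nabla_Hh$. Together with a partition of unity, this shows that bounded fields are dense.

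Let $\eta$ be smooth with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. Then $\eta_k=\eta(-\log h/\log k)$ satisfies $\|\nabla\eta_k\|_2^2\le C/\log k$. Hence $\eta_k\zeta\to\zeta$ in $X$ for bounded $\zeta$, and it remains to mollify. ∎

Consequently, $(\zeta,\nabla_H\psi)=-(\mathcal L\zeta,\psi)$ for $\zeta\in X$ and $\psi=\psi(x)\in H^1(\Omega)$.

**Lemma 4.2.** *a) Let $2\le q<\infty$ and let $g=g(x)\in L^q(\Omega)$ have mean zero. There is $\phi=Ng$, independent of $z$ and unique up to constants, with $\nabla_H\phi\in X$ and $\mathcal L\nabla_H\phi=g$. It satisfies $\|\nabla_H\phi\|_{W^{1,q}(\Omega)}\le C\|g\|_q$.*

*b) Let $x_0\in\partial G$ and let $r\le r_0$, where $r_0$ is small. Suppose that $p=p(x)\in L^2(\Omega_r)$ satisfies $(p,\mathcal L\nabla_H\phi)=0$ for all $\phi$ supported in $B_r(x_0)$ with $\nabla_H\phi\in X$. Then*
$$\|p-[p]_{\theta r}\|_{L^2(\Omega_{\theta r})}\le C\theta^{5/2}\|p-[p]_r\|_{L^2(\Omega_r)},\qquad 0<\theta\le1 .$$

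*Proof.* Near $\partial G$ use the distance $\rho$ and the arclength $y$ as coordinates, with Jacobian $J$. Write $h=\rho m$, where $m$ is smooth and positive. Regard functions of $(\rho,y)$ as functions of $(\xi,y)\in\mathbb R^2\times\mathbb R$ with $|\xi|=\rho$. Up to a constant factor, $\int h\nabla_H\phi\cdot\nabla_H\psi\,dx$ becomes
$$\int\big(\nabla_\xi\phi\cdot\nabla_\xi\psi+J^{-2}\partial_y\phi\,\partial_y\psi\big)\,mJ\,d\xi\,dy .$$
This form is uniformly elliptic with Lipschitz coefficients. It is invariant under rotations in $\xi$, so that axisymmetric test functions suffice. The axis is removable for $H^1$.

For a), solve the equation weakly by the Lax–Milgram lemma and apply interior $W^{2,q}$-estimates, both in $G$ and in the variables $(\xi,y)$.

In b), the lifted function is a very weak solution in a ball of radius $r/2$. Test with $\eta\psi$, where $\eta$ is a cut-off and $\psi$ solves the Dirichlet problem with right-hand side $g\in L^2$. This gives $|\int\eta pg|\le C\|p\|_2\|g\|_{H^{-1}}$. Thus $p\in H^1_{loc}$, and the interior gradient estimate yields the claim. ∎

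**Lemma 4.3.** *a) Every weak solution has a pressure $\pi\in L^{4/3}_{loc}([0,\infty);L^2)$ with*
$$\|\pi\|_2\le C\big(\|v\|_{H^1}+\|\overline{(u\cdot\nabla)v}\|_{6/5}+\|f\|_2\big). \tag{4.1}$$
*b) For every $a\in H$ there is a suitable weak solution. For rotationally symmetric $h,a,f$ it can be chosen rotationally symmetric.*

*Proof.* a) Define $\pi(t)$, with mean zero, by
$$(\pi,g)=\ell(\nabla_HNg),\qquad \ell(\zeta)=\mathfrak a(v,\zeta)+\big(\overline{(u\cdot\nabla)v}-f,\zeta\big). \tag{4.2}$$
Then (4.1) follows from Lemma 4.2 and $H^1\subset L^6$, and the time integrability follows from (2.5). The map $\zeta\mapsto\zeta-\nabla_HN\overline{\mathcal L\zeta}$ is a bounded projection of $X$ onto $V$. It sends $\mathcal D$ into $V\cap W^{1,6}\subset L^\infty$. Testing with this projection and using (2.4) gives (2.6) for $\zeta\in\mathcal D$, hence for $\zeta\in X\cap L^\infty$.

b) By the same projection, $V\cap W^{1,6}$ is dense in $V$. Let $\Pi_n$ be the spectral projection onto $[0,n]$ of the operator in $H$ associated with $\mathfrak a$. It has finite rank, so there are bounded operators $J_n:H\to V\cap W^{1,6}$ with $\|J_n-\Pi_n\|_{H\to V}\le1/n$. In the symmetric case we average $J_n$ over the rotations.

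Replace $u$ in (2.6) by $u(J_nv)$. Since $\|u(J_nv)\|_6\le C_n\|v\|_2$, Galerkin's method gives a unique solution $v_n$, which inherits the symmetry. It obeys the energy bounds uniformly in $n$. By (2.5) and (4.1), its pressure $\pi_n$ is uniformly bounded in $L^{4/3}_{loc}L^2$. For fixed $n$ we have $\partial_tv_n\in L^2_{loc}X^*$. Testing with $\varphi v_n$ therefore gives (2.7) with equality and with cubic term $\frac12|v_n|^2J_nv_n\cdot\nabla_H\varphi$.

The derivatives $\partial_tv_n$ are bounded in $L^1_{loc}(V\cap W^{1,6})^*$. By the Aubin–Lions–Simon lemma and interpolation, along a subsequence $v_n$ and $J_nv_n$ converge to some $v$ in $L^3L^3\cap L^4L^2$, locally in time. The functions $\nabla v_n$, $u(J_nv_n)$ and $\pi_n$ converge weakly. Writing the convection term as $-((u(J_nv_n)\cdot\nabla)\zeta,v_n)$ with $\zeta\in\mathcal D$, we obtain (2.6) in the limit. Lower semicontinuity gives (2.7). ∎

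## 5. Estimates away from the coast

In this section $B$ is the unit disc, the cylinders $Q_r$ are centred at the origin, and $h$ is any function on $B$ with $h\ge1/\Lambda$ and $\|h\|_{C^4}\le\Lambda$.

**Proposition 5.1.** *Let $0\le\kappa,\lambda\le\Lambda$. Suppose that $\overline{\mathcal Lv}=0$ and*
$$\|v\|_{L^\infty L^2}+\|\nabla v\|_{L^2L^2}+\|\pi\|_{L^{4/3}L^2}+\|f\|_\infty\le\Lambda\quad\text{on }Q_1 .$$
*Suppose that (2.6), with the convection term multiplied by $\lambda$, holds for all $\zeta\in H^1\cap L^\infty$ vanishing for $x$ near $\partial B$. Then $v$ and $\nabla v$ are Hölder continuous on $\overline{Q_{1/2}}$, with norms bounded in terms of $\Lambda$.*

*Proof.* For a function $F$ on $\Omega_1$ put $F_*(x)=\|F(x,\cdot)\|_{L^2(-h,0)}$. Since $\|F_*\|_{H^1(B)}\le C\|F\|_{H^1}$, Ladyzhenskaya's inequality in $B$ and the trace inequality give
$$\|F_*\|_4^2+\|F_b\|_2^2\le C\|F\|_2\|F\|_{H^1}. \tag{5.1}$$
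We also use $\zeta_b=\overline{\partial_z(z\zeta)}$ to write integrals over the bottom as volume integrals.

**Step 1:** *Decomposition of the pressure.* Test with $\nabla_H\phi$, where $\phi\in C_c^\infty(B)$. Since $\int\partial_jv\,dz=\partial_j(h\bar v)-v_b\partial_jh$ and $\operatorname{div}_H(h\bar v)=0$, we find
$$\operatorname{div}_H(h\nabla_H\pi)=\partial_i\partial_jM_{ij}-\operatorname{div}_Hm,\qquad M=-\lambda\int_{-h}^0v\otimes v\,dz-v_b\otimes\nabla_Hh,$$
where $|m|\le C(1+|v_b|)$. By (5.1), $M,m\in L^2L^2$.

Let $\pi_1$ be the solution of this equation defined by duality with the Dirichlet problem in $B$. Then $\|\pi_1\|_q\le C_q(\|M\|_q+\|m\|_q)$ for $1<q<\infty$. For a cut-off $\chi$, commuting $\chi h$ with the derivatives gives
$$\chi h\pi_1=\mathcal R(\chi M)+\pi_3,\qquad \|\pi_3\|_{W^{1,q}}\le C_q(\|M\|_q+\|m\|_q), \tag{5.2}$$
where $\mathcal RM=\Delta^{-1}\partial_i\partial_jM_{ij}$ is the singular integral on the whole space.

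The difference $\pi_2=\pi-\pi_1$ solves the homogeneous equation. Hence it is bounded in $L^{4/3}C^3$ on smaller discs, and $Z=\int_{-1}^t\nabla_H\pi_2$ is locally bounded in $C^{1/4}_tC^2_x$. The field $\hat v=v+Z$ satisfies
$$\tfrac d{dt}(\hat v,\zeta)+\mathfrak a(\hat v,\zeta)+\lambda((u\cdot\nabla)\hat v,\zeta)=(\pi_1,\mathcal L\zeta)+\mathfrak a(Z,\zeta)+(f+\lambda(v\cdot\nabla_H)Z,\zeta). \tag{5.3}$$

**Step 2:** *Localization.* Let $\eta\in C_c^\infty(B\times(-1,1))$ with $0\le\eta\le1$. Put $\chi=\eta^4$, $U=\chi\hat v$ and $\sigma=1+|\hat v|$. For scalar $\zeta$,
$$\tfrac d{dt}(U_i,\zeta)+\mathfrak a(U_i,\zeta)+\lambda(u\cdot\nabla U_i,\zeta)=(\pi_1,\mathcal L(\chi\zeta e_i))+(g_0,\zeta)+(g_1,\nabla\zeta), \tag{5.4}$$
where
$$g_0=(\partial_t\chi+\lambda v\cdot\nabla_H\chi)\hat v_i-\nabla\chi\cdot\nabla\hat v_i+O(\sigma),\qquad g_1=\hat v_i\nabla\chi+O(1).$$
On the set $\{|U_i|>1\}$ we have $1/\eta\le\sigma^{1/4}$, and therefore
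$$|g_0|\le C\big(\sigma^{5/4}|U_i|+\sigma^{1/4}|\nabla U_i|\big),\qquad |g_1|\le C\sigma^{1/4}|U_i|. \tag{5.5}$$

We may test (5.4) with $\beta'(U_i)$ whenever $\beta'$ is Lipschitz and $\beta(0)=\beta'(0)=0$, and the transport term then drops out. Indeed, $u\cdot\nabla U_i\in L^1L^1$, while the other terms belong to $L^2(H^1)^*+L^1L^2$. For bounded $\beta'$ the assertion follows by mollification in time and (2.4). The general case follows by truncating $\beta'$.

**Step 3:** *Bounds in $L^q$.* Fix $q>2$ and let $K\ge2$. All constants will be independent of $K$. Choose $\beta''(s)=\min(|s|,K)^{q-2}\mathbf 1_{|s|>1}$ and set
$$F_i=\int_0^{U_i}\sqrt{\beta''},\qquad F=(1,F_1,F_2),\qquad \mu=1+\min(|U|,K).$$
Then $|\beta'(s)|\le|s|\beta''(s)$ and
$$|F|^2\simeq1+\beta(U_1)+\beta(U_2)\simeq(1+|U|)^2\mu^{q-2}.$$
The test field $\zeta=(\beta'(U_1),\beta'(U_2))$ satisfies
$$\mathfrak a(U,\zeta)\ge\|\nabla F\|_2^2,\qquad|\zeta|\le C|F|^2,\qquad|\mathcal L\zeta|\le C\mu^{q/2-1}(|F|+|\nabla F|).$$

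By (5.5) and $\sigma\in L^\infty L^2$, the terms $g_0,g_1$ contribute at most
$$\varepsilon\|\nabla F\|_2^2+C_\varepsilon\|\sigma^{5/4}\|_{8/5}\|F\|_{16/3}^2\le2\varepsilon\|\nabla F\|_2^2+C_\varepsilon\|F\|_2^2 .$$
By (5.2), the pressure term equals $(h^{-1}\mathcal R(\chi M),\mathcal L\zeta)+(g_2,\zeta)$. Here $g_2=\pi_1\nabla_H\chi-\nabla_H(\pi_3/h)\in L^2L^2$ is independent of $z$, so that
$$|(g_2,\zeta)|\le C\|g_2\|_2\|F_*\|_4^2\le C\|g_2\|_2\|F\|_2\|F\|_{H^1}.$$
For the remaining term we claim that
$$\int|\mathcal R(\chi M)|^2\mu^{q-2}\le C\big(\|\sigma_*\|_4^2\|F_*\|_4^2+\|F_b\|_2^2\big). \tag{5.6}$$

To see this, note that $|\chi v|\le C(\mu+(|U|-K)_+)$, where $\mu\le C|F|^{2/q}$ and $(|U|-K)_+\le CK^{1-q/2}|F|$. Hence $\chi M=M'+M''$ with
$$|M'|\le C\big(\sigma_*F_*^{2/q}+|F_b|^{2/q}\big),\qquad |M''|\le CK^{1-q/2}\big(\sigma_*F_*+|F_b|\big).$$
For $M''$ use $\mu\le2K$ and the boundedness of $\mathcal R$ on $L^2$. For $M'$ use $\int\mu^{q-2}dz\le CF_*^{2-4/q}$ and the boundedness of $\mathcal R$ on $L^p$, where $1/p=1/4+1/(2q)$. Since $p\le q$,
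$$\int|\mathcal RM'|^2\mu^{q-2}\le C\|M'\|_p^2\|F_*\|_4^{2-4/q}\le C\big(\|\sigma_*\|_4^2\|F_*\|_4^{4/q}+\|F_b\|_2^{4/q}\big)\|F_*\|_4^{2-4/q}.$$
Young's inequality and $\sigma\ge1$ give (5.6).

By (5.1) and (5.6), the remaining term is at most $C\|\sigma_*\|_4\|F\|_2^{1/2}\|F\|_{H^1}^{3/2}$. Altogether,
$$\frac d{dt}\int\big(1+\beta(U_1)+\beta(U_2)\big)+\tfrac12\|\nabla F\|_2^2\le C\big(\|\sigma_*\|_4^4+\|g_2\|_2^2\big)\|F\|_2^2 .$$
The coefficient on the right is integrable by (5.1), and $U$ vanishes initially. We apply Gronwall's lemma and let $K\to\infty$. Thus $v$ and $v_b$ are locally bounded in $L^qL^q$ for every $q<\infty$.

**Step 4:** *Boundedness.* Repeat Steps 1 and 2 on a smaller cylinder. Now $\pi_1$, and hence $g=(1+|\pi_1|)\sigma^4$, is bounded in every $L^qL^q$. Test (5.4) with $\zeta=(U_i-k)_+$, where $k\ge1$, and put $A_k=\{U_i>k\}$. By (5.5), the right-hand side is at most $C\int g(|\nabla\zeta|+\mathbf 1_{A_k})$. For $l>k$ it follows that
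$$(l-k)^2|A_l|^{3/5}\le\|\zeta\|_{L^{10/3}L^{10/3}}^2\le C\int_{A_k}g^2\le C|A_k|^{4/5}.$$
Stampacchia's lemma bounds $U_i$ from above. The same argument applies to $-U_i$.

**Step 5:** *Hölder estimates.* Let $\Psi=\int_z^0\tilde v\,dz'$. This field is locally bounded and vanishes on the surface and on the bottom. Moreover,
$$u=b+(-\partial_z\Psi,\operatorname{div}_H\Psi),\qquad b=(\bar v,\ zh^{-1}\bar v\cdot\nabla_Hh),$$
and $b$ is locally bounded. Integration by parts, first for smooth $y$, gives
$$(u\cdot\nabla y,\zeta)=(b\cdot\nabla y,\zeta)+\int\Psi\cdot(\partial_z\zeta\,\nabla_Hy-\partial_zy\,\nabla_H\zeta).$$
Hence, by (5.3), each $\hat v_i$ solves an equation of the form (2.8) with $A=I+S$, where $S$ is skew-symmetric with entries $0$ and $\pm\lambda\Psi_j$. The data lie in every $L^qL^q$. By (R1), $v$ is Hölder continuous, and so are $S$ and $M$.

Repeat Step 1 once more on a smaller cylinder. Then $\mathcal R(\chi M)$ is Hölder continuous in $(x,t)$, because $\mathcal R$ is bounded on $C^\gamma\cap L^2$. After integration by parts, $\pi_3$ contributes a force in $L^qL^q$. Now (R2) applies where $\chi=1$ and completes the proof. ∎

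## 6. Linear estimates for the hydrostatic Stokes equations in a wedge

In this section $h=sx_1$ with $1/\Lambda\le s\le\Lambda$, so that $\Omega$ is a wedge with edge along the $x_2$-axis. The cylinders are centred at the origin.

**Proposition 6.1.** *Suppose that $\overline{\mathcal Lv}=0$, that $\|v\|_{L^\infty L^2}+\|\nabla v\|_{L^2L^2}+\|\pi\|_{L^{4/3}L^2}\le\Lambda$ on $Q_1$, and that*
$$\tfrac d{dt}(v,\zeta)+(\nabla v,\nabla\zeta)=(\pi,\mathcal L\zeta) \tag{6.1}$$
*for all $\zeta\in\mathcal D$ vanishing near $|x|=1$. Then there is $b\in\mathbb R$ such that*
$$|b|\le C,\qquad \|v-be_2\|_{L^2(Q_\theta)}\le C\theta^{5/2+\gamma},\qquad0<\theta\le1 .$$
*The constants $C$ and $\gamma\in(0,\frac14)$ depend only on $\Lambda$.*

*Proof.* As in Lemma 4.1, test functions in $X$ are admissible. The bounds below hold on cylinders about the origin, which shrink finitely many times.

**Step 1:** *Derivatives along the coast.* Lift functions of $x$ to axisymmetric functions on $\mathbb R^3$ with radial variable $x_1$. Testing (6.1) with gradients gives $\Delta\pi=\partial_i\partial_jM_{ij}$ in the unit ball. Here $M$ is the axisymmetric tensor with meridional components $\overline{\nabla_Hv}$, its other components being zero. Hence
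$$\pi=\pi_1+\pi_2,\qquad \pi_1=\mathcal RM,\qquad\|\pi_1\|_2\le C\|\nabla v\|_2,\qquad\pi_2\text{ harmonic}. \tag{6.2}$$

Mollify all these functions in $x_2$, and let $\varphi=\varphi(|x|,t)$ be a cut-off. Commuting $\varphi$ as in (5.2) gives
$$\|\varphi\,\partial_2\pi_1\|_2\le C\big(\|\varphi\nabla\partial_2v\|_2+\|\nabla v\|_2\big).$$
Differentiate (6.1) in $x_2$, test with $\varphi^2\partial_2v$, and integrate the $\pi_2$-term by parts. We obtain
$$\tfrac d{dt}\|\varphi\,\partial_2v\|_2^2+\|\varphi\nabla\partial_2v\|_2^2\le C\|\nabla v\|_2^2+C\|\pi_2\|_2\|\varphi\,\partial_2v\|_2 .$$
After removing the mollification, $(\partial_2v,\partial_2\pi)$ satisfies the hypotheses on a smaller cylinder, and $\partial_2\pi_1\in L^2L^2$. By induction, *every bound obtained below for $v$ also holds for $\partial_2^kv$.*

**Step 2:** *The alongshore velocity.* Since $\mathcal L(\zeta e_2)=\partial_2\zeta$, the component $v_2$ solves the heat equation with Neumann conditions and force $-\partial_2\pi$. Multiply it by a cut-off depending on $|(x,z)|$ and $t$, which preserves the Neumann conditions. The resulting force lies in $L^2L^2+L^1H^1$. Hence $v_2\in L^\infty H^1\subset L^\infty L^6$.

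**Step 3:** *The mean cross-shore velocity.* The constraint reads $\partial_1(x_1\bar v_1)=-x_1\partial_2\bar v_2$. As $1/x_1\notin L^2(\Omega_1)$, it follows that
$$\frac{\bar v_1}{x_1}=-\int_0^1\partial_2\bar v_2(\mu x_1,x_2)\,\mu\,d\mu .$$
Dilation of $x_1$ by $\mu$ has norm at most $\mu^{-1/3}$ on $L^6(x_1dx)$. By Steps 1 and 2,
$$\bar v_1/x_1,\ \nabla_H\bar v_1\in L^\infty L^6 . \tag{6.3}$$
In particular, $\|\bar v_1\|_{L^2(Q_\theta)}\le C\theta^3$.

**Step 4:** *The fluctuation of the cross-shore velocity.* Fix a small $r$ and let $V_0=\{g\in H^1(\Omega_r):\bar g=0\}$. Poincaré's inequality in $z$ gives
$$\|g/x_1\|_2\le s\|\partial_zg\|_2,\qquad g\in V_0. \tag{6.4}$$
Put $\alpha=1/(2\Lambda)$ and $\omega=(x_1+\delta)^{-\alpha}$ with $\delta>0$. Let $\varphi=\varphi_1(x_1)\varphi_2(x_2,t)$ be a cut-off supported in $Q_r$, with $\varphi_1=1$ near zero. The field $\omega\varphi g\,e_1$ belongs to $X$ and has vertical mean zero, so it annihilates the pressure. Thus $y=\omega\varphi\tilde v_1$ satisfies
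$$\begin{aligned}\tfrac d{dt}(y,g)+(\nabla(y/\omega),\nabla(\omega g))={}&(\tilde v_1\partial_t\varphi-\nabla\varphi\cdot\nabla\tilde v_1,\omega g)\\&+(\tilde v_1\nabla\varphi,\nabla(\omega g))-(\nabla\bar v_1,\nabla(\omega\varphi g)).\end{aligned}$$
By (6.4), the form on the left is bounded on $V_0$ uniformly in $\delta$. Its value at $(y,y)$ is
$$\|\nabla y\|_2^2-\|y\nabla\log\omega\|_2^2\ge\tfrac34\|\nabla y\|_2^2 .$$

The right-hand side is bounded in $L^\infty V_0^*$, uniformly in $\delta$, for the following reasons.

* The terms containing $\partial_1\varphi$ are supported away from the edge, where Proposition 5.1 applies with $\lambda=\kappa=0$.
* In the terms containing $\partial_t\varphi$ or $\partial_2\varphi$, we remove $\partial_2$ from $g$ by integration by parts. Then we use $\tilde v_1,\partial_2\tilde v_1\in L^\infty L^2$ and (6.4).
* In the last term we use (6.3), (6.4) and $x_1^{-\alpha}\in L^3(\Omega_1)$.

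Apply (R3) with $p=4/\alpha\ge8$ and let $\delta\to0$. This gives
$$\nabla\tilde v_1,\ x_1^{-1-\alpha}\tilde v_1\in L^pL^2 .$$
The same holds for $\partial_2\tilde v_1$. Sobolev's inequality in $x_2$ and Hölder's inequality in $t$ yield
$$\|\tilde v_1\|_{L^2(Q_\theta)}\le C\theta^{1+\alpha}\,\theta^{1/2}\,\theta^{1-2/p}=C\theta^{5/2+\alpha/2}.$$

**Step 5:** *Conclusion.* By Steps 1–4, $\nabla\partial_2v\in L^8L^2$. The decomposition (6.2), applied to $(\partial_2v,\partial_2\pi)$ on a small cylinder, shows that $\partial_2\pi\in L^8L^2+L^{4/3}L^\infty$. By (R1), $v_2$ is Hölder continuous near the origin. Let $b$ be its value there. ∎

## 7. Decay estimates at the coast

We return to the basin of Section 2. Let $v$ be a suitable weak solution, $x_0\in\partial G$ and $r^2<t_0$. Constants depend only on $h$, $\kappa$ and a bound for $\|f\|_\infty$. For $r\le r_0$ the dilated sets $r^{-1}\Omega_r$ are uniformly Lipschitz, so the Sobolev, Poincaré and trace inequalities hold on $\Omega_r$ with their natural scaling.

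The field $\Xi=(-\partial_2h,\partial_1h)$ belongs to $V$ and plays the role of $e_2$. For $c\in\mathbb R$ put $v^c=v-c\,\Xi$. With all norms taken over $Q_r$, define
$$\begin{gathered}E_c(r)=r^{-1/2}\big(\|v^c\|_{L^\infty L^2}+\|\nabla v^c\|_{L^2L^2}\big),\qquad L_c(r)=r^{-3/2}\|v^c\|_{L^2L^2},\\ D(r)=r^{-1/2}\|\nabla v\|_{L^2L^2},\qquad P(r)=r^{-1}\|\pi-[\pi]_r\|_{L^{4/3}L^2},\qquad R_c(r)=r^{3/2}(1+|c|).\end{gathered}$$
Note that $|E_c-E_{c'}|\le Cr|c-c'|$, $D\le E_c+Cr^2|c|$ and $\|v^c\|_{L^4L^3}\le Cr^{1/2}E_c$.

**Lemma 7.1.** *There are $\tau,\delta_0,\varepsilon_1\in(0,\frac12)$ such that $\Phi_c=E_c+\delta_0P+R_c$ satisfies*
$$\Phi_c(\tau r)\le\tau^{5/4}\Phi_c(r)+CL_c(r)$$
*whenever $r\le\varepsilon_1$ and*
$$E_0(r)\le\varepsilon_1,\qquad\text{or}\qquad c=0\ \text{ and }\ D(r)\le\varepsilon_1. \tag{7.1}$$

*Proof.* Define $\pi_1$ by (4.2), with the integrals in $\ell$ restricted to $x\in B_r(x_0)$. Using $H^1(\Omega)\subset L^4(\Gamma_b)$ and (2.5), we get
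$$\|\pi_1\|_{L^2(\Omega)}\le C\big(\|\nabla v\|_2+\|v\|_2+\|v\|_3\|\nabla v\|_2+r^{5/2}\big),$$
with norms over $\Omega_r$ on the right. Lemma 4.2 b) applies to $\pi-\pi_1$. By (7.1),
$$\begin{aligned}P(\tau r)&\le C\tau^{3/2}P+C\tau^{-1}(D+rE_0+E_0D+r^3)\\&\le C_1\tau^{3/2}P+C_1\tau^{-1}(E_c+R_c).\end{aligned}\tag{7.2}$$
Here and below, omitted arguments are equal to $r$.

Next, test (2.6) with $c\varphi\,\Xi$, where $\varphi$ is a standard cut-off between $Q_{r/2}$ and $Q_r$, and subtract the result from (2.7). Using (2.4) with $\psi=\varphi|\Xi|^2$, we obtain
$$\begin{aligned}\tfrac12\int|v^c(t)|^2\varphi+\int^t\mathfrak a(v^c+c\,\Xi,\varphi v^c)\le\int^t\!\!\!\int\ &\tfrac12|v^c|^2(\partial_t\varphi+v\cdot\nabla_H\varphi)+\pi\,v^c\cdot\nabla_H\varphi\\&+\big(f-c(v\cdot\nabla_H)\Xi\big)\cdot v^c\varphi .\end{aligned}$$
By (2.4), we may subtract $[\,|v^c|^2]_r$ in the cubic term and $[\pi]_r$ in the pressure term. After division by $r$, the terms are bounded as follows.

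* Since $\||v^c|^2-[\,|v^c|^2]_r\|_2\le C\|v^c\|_3\|\nabla v^c\|_2$, the cubic term is at most $CE_0E_c\,r^{-1/2}\|\nabla v^c\|_{L^2L^2}$. By (7.1), this is at most $C\varepsilon_1E_c^2$.
* The pressure term is at most $Cr^{-1}P\|v^c\|_{L^4L^2}\le CP(L_cE_c)^{1/2}$.
* The terms with a factor $c$ or $f$ are at most $Cr^2(1+|c|)E_c\le C\varepsilon_1^{1/2}R_cE_c$.
* The other terms containing derivatives of $\varphi$ are at most $CL_cE_c$.

Consequently, for every $\delta>0$,
$$E_c(r/2)\le(\delta+C\varepsilon_1^{1/4})(E_c+P+R_c)+C_\delta L_c. \tag{7.3}$$

We may assume $C_1\ge1$. Choose $\tau$ with $(1+C_1)\tau^{1/4}\le\frac14$ and put $\delta_0=\tau^{9/4}/(4C_1)$. Then (7.2) gives $\delta_0P(\tau r)+R_c(\tau r)\le\frac12\tau^{5/4}\Phi_c$. Since $E_c(\tau r)\le\tau^{-1/2}E_c(r/2)$, the lemma follows from (7.3) for small $\delta$ and $\varepsilon_1$. ∎

If the hypotheses hold at the radii $\tau^ir$ for $0\le i<j$, iteration gives
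$$\Phi_c(\tau^jr)\le\tau^{5j/4}\Phi_c(r)+C\sum_{i<j}\tau^{5(j-i)/4}L_c(\tau^ir). \tag{7.4}$$

**Lemma 7.2.** *There are $C_*$ and $\gamma\in(0,\frac14)$ with the following property. For every $\theta_0>0$ there is $\varepsilon>0$ such that, if $\Phi_c(r)+r|c|\le\varepsilon$, then for some $c'$*
$$r|c'-c|\le C_*\Phi_c(r),\qquad L_{c'}(\theta r)\le C_*\theta^{1+\gamma}\Phi_c(r)\quad\text{for }\theta_0\le\theta\le1 .$$

*Proof.* Consider any sequence of solutions, centres $(x_k,t_k)$, radii $r_k$ and numbers $c_k$ such that $\Phi_k:=\Phi_{c_k}(r_k)\to0$ and $r_k|c_k|\to0$. It suffices to prove the conclusion along a subsequence, with a fixed $C_*$. Note that $r_k\to0$ and $E_0(r_k)\to0$.

Rotate so that $\nabla_Hh(x_k)=s_ke_1$ with $s_k>0$, and assume $s_k\to s$. Set
$$(v_k,\pi_k)(x,z,t)=\Phi_k^{-1}\big(r_kv^{c_k},\ r_k^2(\pi-[\pi]_{r_k})\big)(x_k+r_kx,\ r_kz,\ t_k+r_k^2t).$$
The rescaled depths converge smoothly to $sx_1$. The pairs $(v_k,\pi_k)$ are bounded, by a fixed constant, in the norms of Proposition 6.1.

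They satisfy (6.1) in their own basins, up to errors. For a fixed smooth test function supported over $\{x_1>0,\ |x|<1\}$, the term $(u\cdot\nabla)v^{c_k}$ gives an error $O(E_0(r_k))$. The friction acting on $v^{c_k}$ gives $O(r_k)$. The terms with $\Xi$ or $f$ give $O(r_k^2(1+|c_k|)/\Phi_k)=O(r_k^{1/2})$.

Extend $v_k$, $\nabla v_k$ and $\pi_k$ by zero. Along a subsequence they converge weakly, and the limit $(v,\pi)$ satisfies the hypotheses of Proposition 6.1. By the Aubin–Lions–Simon lemma, $v_k\to v$ in $L^2$ on compact subsets of the open limit cylinder. As $v_k$ is bounded in $L^{10/3}L^{10/3}$, the convergence holds in $L^2$ globally.

Finally, $\Xi(x_k+r_kx)\to se_2$ uniformly. With $b$ from Proposition 6.1, the number $c_k'=c_k+b\Phi_k/(sr_k)$ has the required properties for large $k$. ∎

**Proposition 7.3.** *There is $\varepsilon_2>0$ such that $\Phi_0(r)\le\varepsilon_2$ implies*
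$$|v|+h|\nabla v|\le C/r\quad\text{on }Q_{r/8}.$$

*Proof.* Let $\theta=\tau^j$. Suppose that $\Phi_c(\rho)+\rho|c|$ is small, depending on $j$, and take $c'$ from Lemma 7.2. Then $\Phi_{c'}(\rho)\le C\Phi_c(\rho)$, and $E_0(\tau^i\rho)\le\varepsilon_1$ for $i\le j$. Since $\gamma<\frac14$, estimate (7.4) gives
$$\Phi_{c'}(\theta\rho)\le C\theta^{1+\gamma}\Phi_c(\rho)\le\theta^{1+\gamma/2}\Phi_c(\rho), \tag{7.5}$$
once $j$ is fixed sufficiently large.

Now take any centre $(x',t')$ with $x'\in\partial G$, $|x'-x_0|<r/2$ and $|t'-t_0|<r^2/2$. There $\Phi_0(r/2)\le C\varepsilon_2$. Starting with $c_0=0$, apply (7.5) at the radii $\rho_n=\theta^nr/2$. Inductively,
$$\Phi_{c_n}(\rho_n)\le C\varepsilon_2\theta^{n(1+\gamma/2)},\qquad |c_{n+1}-c_n|\le C\varepsilon_2\theta^{n\gamma/2}/r .$$
Thus $|c_n|\le C\varepsilon_2/r$, and the smallness assumption persists if $\varepsilon_2$ is small. At all these centres we obtain
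$$E_0(\rho)+P(\rho)\le C\rho/r,\qquad0<\rho\le r/2. \tag{7.6}$$

Let $(x,z,t)\in Q_{r/8}$, let $x'\in\partial G$ be nearest to $x$, and put $\rho=|x-x'|/2$. Dilate by $\rho$ about $(x,t)$, and multiply $v$ by $r$ and $\pi-[\pi]_{4\rho}$ by $r\rho$. The new depth is bounded below on the unit disc and bounded in $C^4$. By (7.6) at the centre $(x',t)$ and radius $4\rho$, Proposition 5.1 applies with $\lambda=\rho/r$ and a fixed $\Lambda$. It gives $r|v|+r\rho|\nabla v|\le C$ at $(x,z,t)$. ∎

## 8. Proof of the main results

Theorem 3.1 follows from Lemma 4.3 a) and Proposition 5.1, after a dilation.

*Proof of Theorem 3.2.* Existence is Lemma 4.3 b). Writing $v=[v]_r+(v-[v]_r)$ and using Poincaré's inequality, we have
$$L_0(\theta r)\le C\theta E_0(r)+C\theta^{-3/2}D(r).$$
If $D\le\varepsilon_1$ at all small radii, then (7.4) gives
$$\Phi_0(\tau^jr)\le C\tau^j\Phi_0(r)+C_jD(r).$$
Fix $j$ with $C\tau^j\le\frac12$ and iterate. It follows that
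$$\liminf_{r\to0}\Phi_0(r)\le2C_j\limsup_{r\to0}D(r). \tag{8.1}$$
Proposition 7.3 now yields the regularity criterion.

Let $T,\delta>0$. Each point of $\Sigma$ with $t<T$ lies on the coast and is the centre of a cylinder with $r<\delta$ and $\int_{Q_r}|\nabla v|^2\ge\varepsilon_0r/2$. By Vitali's lemma, there are disjoint such cylinders whose fivefold enlargements cover these points. For small $\delta$,
$$\sum_ir_i\le\frac2{\varepsilon_0}\int_0^{T+1}\!\!\int_{\{\operatorname{dist}(x,\partial G)<\delta\}}|\nabla v|^2 .$$
The right-hand side tends to zero with $\delta$. Hence $\mathcal P^1(\Sigma)=0$. ∎

*Proof of Corollary 3.4.* The first assertion follows by projection onto the time axis. Let $f=0$. Since $V$ contains no non-zero constant, $\mathfrak a$ is coercive on $V$. Taking $\varphi=e^{2\nu t}$ in (2.7), with $\nu>0$ small, gives
$$\|v\|_{L^\infty(T,\infty;L^2)}+\|v\|_{L^2(T,\infty;H^1)}\le Ce^{-\nu T}\|a\|_2 .$$
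Fix $r$ with $r^{3/2}\le\varepsilon_2/2$. By (2.5) and (4.1), $\Phi_0(r)\le\varepsilon_2$ at all coastal points with $t_0\ge T$, where $T$ depends only on the basin, on $\kappa$ and on a bound for $\|a\|_2$. ∎

*Proof of Theorem 3.3.* **Step 1:** *The initial time.* For $t<0$ set $v=a$, $\pi=0$ and $f=(u(a)\cdot\nabla)a-\Delta a$. As $a\in Y$, this defines a suitable weak solution on $(-1,\infty)$ with bounded force. The energy inequality and (2.6) with $\zeta=a$ give, for almost all $t\in(0,1)$,
$$\int_0^t\|\nabla v\|_2^2\le(a,a-v(t))+Ct\le C\int_0^t(1+\|\nabla v\|_2).$$
Hence $\int_0^t\|\nabla v\|_2^2\le Ct$, and $D(r)^2\le Cr$ at every coastal point with $t_0=0$. By Theorems 3.1 and 3.2, all points of $\overline G\times\{0\}$ are regular. Compactness gives $T^*>0$ and the bound in a).

**Step 2:** *Uniqueness and stability.* Let $T<T^*$ and $|v|+h|\nabla v|\le K$ on $(0,T)$. By (2.3), $(u\cdot\nabla)v\in L^2L^2$. Linear theory therefore gives
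$$v\in H^1(0,T;H)\cap L^\infty(0,T;V), \tag{8.2}$$
and $v$ satisfies the energy equality.

Let $v'$ be a weak solution with datum $a'$ satisfying the energy inequality, and put $d=v'-v$. After mollification in time, each solution is an admissible test function for the other. Moreover,
$$((u(v')\cdot\nabla)v',v)=-((u(v')\cdot\nabla)v,v').$$
This follows from (2.4) by truncating $v'$, since both integrands are integrable by (2.3) and $1/h\in L^{8/5}(\Omega)$. Combining the energy relations, we obtain
$$\tfrac12\|d(t)\|_2^2+\int_0^t\mathfrak a(d,d)\le\tfrac12\|a'-a\|_2^2-\int_0^t((u(d)\cdot\nabla)v,d).$$
By (2.3), the last integrand is at most
$$K\|1/h\|_{8/5}\|d\|_{16/3}^2+CK\|\nabla d\|_2\|d\|_2\le\tfrac12\|\nabla d\|_2^2+C_K\|d\|_2^2$$
in absolute value. Gronwall's lemma yields
$$\|v'-v\|_{L^\infty(0,T;L^2)}+\|v'-v\|_{L^2(0,T;H^1)}\le C\|a'-a\|_2 . \tag{8.3}$$
This proves a). It also shows that $T^*$ does not depend on the choice of the suitable weak solution.

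**Step 3:** *Circular lakes.* Take the symmetric solution of Lemma 4.3 b). Its singular set is invariant under rotations and lies on the coast. If it were non-empty, it would contain a circle, which has positive $\mathcal P^1$-measure. This contradicts Theorem 3.2 and proves b).

**Step 4:** *Openness.* Let $f=0$, $T^*(a)=\infty$ and $a_k\to a$ in $Y$. Let $v_k$ be suitable weak solutions with data $a_k$, extended to $t<0$ as in Step 1. The extended forces are uniformly bounded.

Suppose that infinitely many $v_k$ have a singular point. By the proof of Corollary 3.4, these points accumulate at some $(x_0,t_0)\in\partial G\times[0,\infty)$. By (8.2), the solution $v$ satisfies $D(r)\to0$ at this point. By (8.1), there is $r$ with $\Phi_0(r)<\varepsilon_2$.

By (8.3), (2.5) and (4.2), $v_k\to v$ in $L^\infty L^2\cap L^2H^1$ and $\pi_k\to\pi$ in $L^{4/3}L^2$ on bounded time intervals. Hence $\Phi_0(r)\le\varepsilon_2$ also holds for $v_k$ when $k$ is large. By Proposition 7.3, $v_k$ is regular on the fixed cylinder $Q_{r/8}$. This contradiction proves c). ∎
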